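\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}[1]{\operatorname{I}\{#1\}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varepsilon}
\newcommand{\hP}{\hat P}
\newcommand{\bP}{\bar P}

\begin{document}

\begin{abstract}
For real observations $X_1,\dots,X_n$, an explicit randomized $p$-value is constructed. It is scale invariant, has no tuning parameter, and differs from the normal $p$-value of the self-normalized sum by at most $C\max_i|X_i|/(\sum_iX_i^2)^{1/2}$. It is exactly uniform under Efron's orthant symmetry condition. For arbitrary independent $X_i$'s, with no moment, smoothness or symmetry condition, its total variation distance from the uniform law is bounded in terms of truncated means at high truncation levels, so that only the asymmetry of the tails matters. For zero-mean $X_i$'s this yields a Berry--Esseen bound of every order: the distance is at most $(Cp)^{p/2}$ times the Lyapunov ratio of order $p$, for all $p>2$ at once. For i.i.d.\ zero-mean observations that are bounded, or whose tails are symmetric however heavy, the distance is exponentially small. A lower bound shows that no test asymptotically equivalent to Student's can improve on the Lyapunov orders.
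\end{abstract}

\title[Student's test without symmetry]{Student's test without symmetry:\\ a Berry--Esseen bound of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-normalized sums, Student's $t$-test, asymmetry, orthant symmetry, Lyapunov ratio, total variation, reciprocating function, similar tests}
\subjclass[2020]{Primary: 60E15, 62G10, 62G15. Secondary: 60F05, 62E17, 62G35}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Student's statistic for real random variables (r.v.'s) $X_1,\dots,X_n$ is an increasing function of the self-normalized sum
\begin{equation}\label{eq:S}
S:=\frac{X_1+\dots+X_n}{V},\qquad\text{where }V:=\sqrt{X_1^2+\dots+X_n^2}
\end{equation}
and $0/0:=0$. Efron \cite{efron} studied $S$ under \emph{orthant symmetry}, which means that changing the signs of any of the $X_i$'s does not change their joint distribution. Given the $|X_i|$'s, $S$ is then a normalized Rademacher sum. This fact underlies Fisher's exact sign-change test \cite{fisher} and the Gaussian bounds of Efron, Eaton \cite{eaton} and Pinelis \cite{pin94}.

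Much less is true if the $X_i$'s are only independent and zero-mean. Let $Z$ be a standard normal r.v., with distribution function $\Phi$ and density $\varphi$, and introduce the Lyapunov ratios
\[
\ell_p:=B^{-p}\sum_i\E|X_i|^p,\qquad\text{where }B^2:=\sum_i\E X_i^2\in(0,\infty).
\]
Throughout, $C$ denotes positive absolute constants, not always the same. Bentkus, Bloznelis and G\"otze \cite{bbg} showed that $|\P(S\le x)-\Phi(x)|\le C\ell_3$. Further moments do not help, since skewness produces a term of order $n^{-1/2}$ in the Edgeworth expansion \cite{hall87}. Already in 1948, Tukey \cite[page~206]{tukey} asked for a modification of the $t$-test that would better resist skewness. Three kinds of answer have been given.

Pinelis \cite{pin09} disintegrated any zero-mean r.v.\ into two-value zero-mean r.v.'s by means of a \emph{reciprocating function}. He obtained Efron-type inequalities for versions of $S$ corrected for asymmetry. These statistics involve the reciprocating functions, which are usually unknown. Estimating them is suggested in \cite{pin09}, but no error bound is given for the resulting tests.

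The second kind of answer is asymptotic. The transformations of Johnson \cite{johnson} and Hall \cite{hall92} remove the leading skewness term. Each iteration of the bootstrap \cite{beran,hall-martin} removes one more term, for i.i.d.\ data, under Cram\'er's condition and increasingly strong moment conditions. M\"uller \cite{muller} improves on the $t$-test when the tails are approximately Pareto. These procedures are not exact under symmetry.

The third kind of answer assumes that a bound is known. For data with a known lower bound, Vlassis and Thomas \cite{vt} proved the validity of Gaffke's test \cite{gaffke}; see \cite{ming} for its efficiency. Zhu and Duchi \cite{zd} found another valid and efficient test for such data, and tests of exact size for data in a known interval are studied in \cite{loo}. Known moment or sub-Gaussian bounds are used in \cite{dgg,rmt}.

By the theorem of Bahadur and Savage \cite{bs}, no useful test has a small error for all zero-mean distributions at once. What one can ask for is a single test that needs no information about the distribution, is as powerful as Student's, is exact under symmetry, and otherwise has an error as small as the tails permit. We construct such a test. It is based on a statistic $S_*$, computed from the data and one auxiliary uniform r.v., for which
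\begin{equation}\label{eq:intro1}
|\Phi(S_*)-\Phi(S)|\le C\max_i|X_i|/V
\end{equation}
whenever $V>0$. Under orthant symmetry, $S_*$ is exactly standard normal. For independent zero-mean $X_i$'s,
\begin{equation}\label{eq:intro2}
\sup_{A\text{ Borel}}|\P(S_*\in A)-\P(Z\in A)|\le(Cp)^{p/2}\,\ell_p\qquad\text{for all }p>2.
\end{equation}
The $X_i$'s in \eqref{eq:intro2} may be skewed, lattice-valued and differently distributed. Inequality \eqref{eq:intro2} is a corollary of the main result, Theorem~\ref{th:main}, which holds for all independent r.v.'s and involves no moments.

The construction is closest to that of Zhu and Duchi \cite[Section~4]{zd}. Ratios of integrals of the leave-one-out products $\prod_{i\ne j}(1+sx_i)$ appear there, with one limit of integration given by the known bound. So does the monotonicity argument that we use for Proposition~\ref{prop:density}. The use of their multipliers as a rejection probability is taken up in \cite{loo}. The underlying form $\sum_jx_jh((x_i)_{i\ne j})$ of unbiased estimators of zero goes back to Hoeffding \cite{hoeff}.

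We clip every factor of the product and integrate the $j$th product over $|s|\le1/|x_j|$. This removes the known bound, makes the procedure scale invariant, and makes the $j$th term odd in $x_j$. The terms are then no longer linear in $x_j$, and the main work is to show how little is lost by that.

\section{Statements of main results}\label{sec:results}

\subsection{The $p$-value and its closeness to Student's}\label{subsec:constr}
Let $\tau(y):=\max(-1,\min(1,y))$. For $x=(x_1,\dots,x_n)\in\R^n$ and $s\in\R$, let
\[
L(s):=\prod_{i}\big(1+\tau(sx_i)\big),\qquad L_j(s):=\prod_{i\ne j}\big(1+\tau(sx_i)\big).
\]
For $s>0$, let
\begin{equation}\label{eq:uv}
u_j(s):=\int_0^sL_j(t)\,\d t,\quad v_j(s):=\int_{-s}^0L_j(t)\,\d t,\quad
\rho_j(s):=\frac{v_j(s)}{u_j(s)+v_j(s)}.
\end{equation}
For $j\in J:=\{j\colon x_j\ne0\}$, the symbols $u_j,v_j,\rho_j$ without an argument denote the values of these functions at $s=1/|x_j|$. With $\ii{\cdot}$ denoting the indicator, define
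\begin{equation}\label{eq:g}
g_x(t):=1+\sum_{j\in J}x_j\big(u_j\ii{t<\rho_j}-v_j\ii{t\ge\rho_j}\big),\qquad t\in[0,1].
\end{equation}

\begin{proposition}\label{prop:density}
For every $x\in\R^n$, the step function $g_x$ is a probability density on $[0,1]$. It vanishes on $[\max_J\rho_j,1]$ if some $x_j$ is positive, and on $[0,\min_J\rho_j)$ if some $x_j$ is negative.
\end{proposition}

Now evaluate all these objects at $x=X:=(X_1,\dots,X_n)$. Let $U$ be uniform on $[0,1]$ and independent of $X$, and define
\[
\hP:=\text{the $U$-quantile of the density }g_X,\qquad S_*:=\Phi^{-1}(1-\hP).
\]
The level $\al$ test against positive alternatives rejects when $\hP\le\al$. A non-randomized version is $\bP:=\max_J\rho_j$ if some $X_j$ is positive, and $\bP:=1$ otherwise. By Proposition~\ref{prop:density}, $\hP\le\bP$. Both are invariant under permutations and positive rescalings of the sample.

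\begin{example}
Suppose that $k$ of the $x_i$'s equal $1$ and the others equal $-1$, where $0<k<n$. Then the $\rho_j$'s are incomplete beta integrals, and $g_x$ is uniform between $\P(N>k)$ and $\P(N\ge k)$, where $N$ is binomial with parameters $n$ and $\frac12$. So one recovers the randomized sign test.
\end{example}

The first theorem is deterministic, and thus applies under every alternative.

\begin{theorem}\label{th:close}
If $V>0$ and $M:=\max_i|X_i|/V$, then
\[
|\hP-\Phi(-S)|\le CM,\qquad|\bP-\Phi(-S)|\le CM,\qquad\bP\le3e^{-S/2}.
\]
\end{theorem}

So the new test and the test $\ii{S\ge z_\al}$, where $z_\al:=\Phi^{-1}(1-\al)$, can disagree only if $|\Phi(-S)-\al|\le CM$. In particular, they have the same local asymptotic power under Lindeberg's condition. Also, the new test is consistent whenever $S\to\infty$ in probability, whether or not the variances are finite.

\subsection{The null distribution}\label{subsec:null}
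Let $D$ denote the total variation distance
\[
D:=\sup_{A\text{ Borel}}|\P(\hP\in A)-\P(U\in A)|=\sup_{A\text{ Borel}}|\P(S_*\in A)-\P(Z\in A)|.
\]
Then $|\P(\hP\le\al)-\al|\le D$ and $\P(\bP\le\al)\le\al+D$ for all $\al\in[0,1]$. For positive $a$ and $s$, let
\[
\De_j(a):=\E\big(X_j\ii{|X_j|\le a}\,\big|\,(X_i)_{i\ne j}\big),\qquad
\La_j(s):=\max\big(L_j(s),L_j(-s)\big),
\]
where the expectation is taken with respect to a regular conditional distribution.

\begin{theorem}\label{th:any}
For an arbitrary random vector $X$,
\begin{equation}\label{eq:any}
D\le\sum_j\E\int_0^\infty|\De_j(1/s)|\,\frac{\La_j(s)}{1+\La_j(s)}\,\d s.
\end{equation}
In particular, $\hP$ is exactly uniform under orthant symmetry. If, almost surely, $\De_j(a)\le0$ for all $j$ and $a$, then $\P(\hP\le\al)\le\al$ for all $\al\in[0,1]$.
\end{theorem}

For independent $X_i$'s, the $\De_j(a)$ are the ordinary truncated means. If moreover $\E X_j=0$, then $\De_j(a)=-\E X_j\ii{|X_j|>a}$, which measures the imbalance between the two tails beyond $\pm a$. Let
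\[
Q(a):=\sum_i\E\min(1,X_i^2/a^2),\qquad c:=\tfrac1{50}.
\]

\begin{theorem}\label{th:main}
For arbitrary independent r.v.'s $X_1,\dots,X_n$ and every $b>0$,
\begin{equation}\label{eq:main}
D\le C\sum_j\int_b^\infty|\De_j(a)|\,e^{-cQ(a)}\,\frac{\d a}{a^2}+Ce^{-cQ(b)}.
\end{equation}
\end{theorem}

The number $b$ is not used in computing $\hP$, so it may be chosen to suit the distributions. Asymmetry inside $[-b,b]$ costs only the exponential term.

\begin{corollary}\label{cor:lyap}
If the $X_i$'s are independent and zero-mean, with $0<B<\infty$, then $D\le(Cp)^{p/2}\ell_p$ for all $p>2$.
\end{corollary}

\begin{corollary}\label{cor:iid}
Let $X_1,X_2,\dots$ be i.i.d.\ and not almost surely zero, and let $\De:=\De_1$.
\begin{enumerate}[(i)]
\item If $\De(a)=0$ for all $a\ge b$, then $D\le C\exp\{-cn\E\min(1,X_1^2/b^2)\}$. This covers every zero-mean distribution whose restriction to $\{|x|>b\}$ is symmetric, and so every bounded zero-mean distribution.
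\item Let $0<\beta<\gamma$ and $k,K>0$. If $\E\min(1,X_1^2/a^2)\ge ka^{-\beta}$ and $|\De(a)|\le Ka^{1-\gamma}$ for all large $a$, then $D=O(n^{1-\gamma/\beta})$.
\item If $\E X_1=0$ and $\E\exp(|X_1|^\gamma/K)<\infty$ for some positive $\gamma$ and $K$, then $D=O(\exp\{-kn^{\gamma/(\gamma+2)}\})$ for some $k>0$.
\end{enumerate}
\end{corollary}

The first condition in (ii) always holds with $\beta=2$ and some $k>0$. The exponent $\gamma$ in (ii) describes the difference between the two tails, not their size. Parts (i) and (ii) thus apply also when the variance is infinite.

\subsection{Optimality}\label{subsec:opt}
By a test we mean any Borel function $\psi\colon\R^n\to[0,1]$. Write $\E_\mu$ for the expectation when the sample is i.i.d.\ with law $\mu$. The next result shows that the truncated mean limits the accuracy of every test that responds to a shift of the mean. Its proof is a quantitative form of the argument of \cite{bs}.

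\begin{theorem}\label{th:lower}
Let $\mu$ be a zero-mean law, $b>0$, and $\vp:=\mu(\{|x|>b\})<1$. Let $\mu'$ be $\mu$ conditioned on $[-b,b]$, with mean $\de$ and variance $\sigma^2>0$. Suppose that $\eta:=\sqrt n\,|\de|/\sigma\le1$ and $2b|\de|\le\sigma^2$. Then
\[
\nu(\d x):=\big(1-\de(x-\de)/\sigma^2\big)\,\mu'(\d x)
\]
is a zero-mean law, and for every test $\psi$
\begin{equation}\label{eq:lower}
|\E_\mu\psi-\E_\nu\psi|\ge|\kappa|\eta-\eta^2-n\vp,\quad\text{where }
\kappa:=\E_{\mu'}\Big(\psi(X)\sum_i\frac{X_i-\de}{\sigma\sqrt n}\Big).
\end{equation}
\end{theorem}

Fix $\al\in(0,1)$. Say that tests $\psi_n$ are \emph{equivalent to Student's at $\mu$} if $\psi_n(X)-\ii{S\ge z_\al}\to0$ in probability for i.i.d.\ samples from $\mu$. By Theorem~\ref{th:close}, the tests $\hat\psi_n(X):=\P(\hP\le\al\mid X)$ have this property at every zero-mean $\mu$ with a finite nonzero variance.

\begin{corollary}\label{cor:opt}
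In each of the two settings below, the worst-case error $\sup_{\nu\in\mathcal N}|\E_\nu\psi_n-\al|$ is $O(r_n)$ for $\psi_n=\hat\psi_n$. For any tests $\psi_n$ equivalent to Student's at $\mu$, it is at least $kr_n$ for some $k>0$ and all large $n$.
\begin{enumerate}[(i)]
\item Here $p>2$, $K>1$, $\mu$ is the Rademacher law, $\mathcal N$ is the set of zero-mean laws with $0<\E|X_1|^p\le K(\E X_1^2)^{p/2}<\infty$, and $r_n=n^{1-p/2}$.
\item Here $\mu$ is a zero-mean law whose tail $T(a):=\mu(\{|x|>a\})$ is regularly varying of index $-p<-2$, with $\mu((a,\infty))/T(a)\to\theta\ne\frac12$. The set $\mathcal N$ consists of the zero-mean laws $\nu\le3\mu$ whose variance is at least half that of $\mu$, and $r_n=nT(\sqrt n)$.
\end{enumerate}
\end{corollary}

So one and the same test attains the optimal order in all these classes.

\section{Statements of related results, with discussion}\label{sec:related}

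\subsection{General properties of the functions $L_j$}\label{subsec:props}
Fix $x\in\R^n$, and let $V_j^2:=\sum_{i\ne j}x_i^2$.

\begin{proposition}\label{prop:L}
The functions $L$ and $L_j$ are continuous, log-concave, and equal to $1$ at $0$. For $k\ge1$ and $0<s\le r$,
\begin{gather}
L_j(\pm ks)\le L_j(\pm s)^k,\qquad\rho_j(r)L_j(s)\le1,\label{eq:L1}\\
v_j(s)L_j(s)\le u_j(s),\qquad u_j(s)L_j(-s)\le v_j(s),\label{eq:L2}\\
V_j\min\big(u_j(s),v_j(s)\big)\le4.\label{eq:L3}
\end{gather}
\end{proposition}

Take any continuous function $f\colon[0,1]\to[0,1]$. For $s>0$, let
\begin{equation}\label{eq:h}
h_j(s):=u_j(s)\int_0^{\rho_j(s)}f(t)\,\d t-v_j(s)\int_{\rho_j(s)}^1f(t)\,\d t.
\end{equation}
This function does not depend on $x_j$. Let $\xi_j:=x_jh_j(1/|x_j|)$ for $j\in J$, and $\xi_j:=0$ otherwise. By \eqref{eq:g},
\begin{equation}\label{eq:xi}
\xi:=\sum_j\xi_j=\int_0^1f(t)g_x(t)\,\d t-\int_0^1f(t)\,\d t\in[-1,1].
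\end{equation}
The following estimate is the key to Theorems~\ref{th:any} and \ref{th:main}.

\begin{proposition}\label{prop:h}
The function $h_j$ is continuously differentiable on $(0,\infty)$, and
\begin{equation}\label{eq:h'}
|h_j'(s)|\le\frac{\La_j(s)}{1+\La_j(s)}.
\end{equation}
If $f$ is nonincreasing, then $h_j'\ge0$. Moreover,
\begin{equation}\label{eq:xi-int}
\xi_j=\int_0^\infty x_j\ii{s|x_j|\le1}\,h_j'(s)\,\d s\qquad\text{and}\qquad\sum_j\xi_j^2\le17.
\end{equation}
\end{proposition}

\begin{remark}
The distribution function of $g_x$ at $\al$ equals
\[
\al+\sum_{j\in J}x_j\min\big(\al u_j,(1-\al)v_j\big).
\]
If $L_j(s)$ is replaced by its Gaussian approximation $\exp(sVS-s^2V^2/2)$ and the integrals are extended to half-lines, the minimum becomes $1/V$ times the solution of Stein's equation \cite{stein} for the threshold $z_\al$. So $g_x$ may be viewed as an empirical analogue of the zero-bias density \cite{gr}.
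\end{remark}

\subsection{Relation with the reciprocating function}\label{subsec:recip}
Let $X_1$ be zero-mean, with $m:=\frac12\E|X_1|$ and $\De(a):=\E X_1\ii{|X_1|\le a}$. As in \cite{pin09}, for $a\ge0$ let $G(\pm a):=\E|X_1|\ii{0<\pm X_1\le a}$, and for $0<y<m$ let
\[
x_+(y):=\inf\{x\ge0\colon G(x)\ge y\},\qquad x_-(y):=\sup\{x\le0\colon G(x)\ge y\}.
\]
The reciprocating function matches $x_+(y)$ with $x_-(y)$.

\begin{proposition}\label{prop:recip}
For every bounded Borel function $w\ge0$,
\[
\int_0^\infty|\De(a)|\,w(a)\,\d a=\int_0^m\Big|\int_{-x_-(y)}^{x_+(y)}w(a)\,\d a\Big|\,\d y.
\]
Also, $\De\le0$ everywhere if and only if $x_+\ge-x_-$ everywhere.
\end{proposition}

Thus, for zero-mean r.v.'s, each integral in \eqref{eq:main} is an average asymmetry of the two-point laws in Pinelis's disintegration. It is a transportation cost of the kind that this disintegration is shown to minimize in \cite[Subsection~3.3]{pin09}. The reciprocating functions appear in the error bound, but they are not needed to carry out the test. By Theorem~\ref{th:any}, the test is conservative for every $n$ if the $X_i$'s are independent, zero-mean, and skewed to the right in the sense that $x_+\ge-x_-$.

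\subsection{Confidence sets and limitations}\label{subsec:remarks}
Suppose that the $X_i$'s are independent with a common mean $\vartheta$. Let $\hP(t)$ be the $p$-value computed from the $X_i-t$, with the same $U$ for all $t$. The set $\{t\colon\frac\al2<\hP(t)\le1-\frac\al2\}$ covers $\vartheta$ with a probability within $D$ of $1-\al$, where $D$ refers to the $X_i-\vartheta$. We do not claim that this set is an interval. However, for a nonconstant sample with mean $\bar X$, the ratio $M$ computed from the $X_i-t$ is at most
\[
M':=\max_i|X_i-\bar X|\Big/\Big(\sum_i(X_i-\bar X)^2\Big)^{1/2}+n^{-1/2}
\]
for all $t$. So, by Theorem~\ref{th:close}, the set lies between two Student intervals with normal critical values and nominal levels $1-\al\pm CM'$.

Some randomization is unavoidable. A permutation-invariant function of a Rademacher sample has an atom of mass at least $1/(C\sqrt n)$, so it cannot be closer than order $n^{-1/2}$ to a continuous law, even in the Kolmogorov distance. When only conservativeness is needed, one can use $\bP$. No attempt has been made to optimize the constants, and Corollary~\ref{cor:opt} concerns orders of magnitude only. We have not obtained an analogue for Hotelling's statistic.

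\section{Proofs}\label{sec:proofs}

\subsection{Proofs of propositions}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Since $u_j\rho_j=v_j(1-\rho_j)$, the integral of $g_x$ is $1$. The function $L$ is Lipschitz and is constant near $\infty$ and near $-\infty$. For all but finitely many $s$,
\[
L'(s)=\sum_{j\in J}x_j\ii{|sx_j|<1}L_j(s).
\]
Integrating over the two half-lines, one obtains
\[
g_x(0)=1+\sum_Jx_ju_j=L(\infty)\ge0,\qquad g_x(1)=1-\sum_Jx_jv_j=L(-\infty)\ge0.
\]
Here $L(\infty)=0$ if some $x_j$ is negative, and $L(-\infty)=0$ if some $x_j$ is positive. This gives the vanishing statements.

The $j$th term in \eqref{eq:g} has one jump, of size $-x_j(u_j+v_j)$, at $\rho_j$. If all nonzero $x_j$'s have the same sign, then $g_x$ is monotone and hence nonnegative.

Otherwise, $u:=\int_0^\infty L$ and $v:=\int_{-\infty}^0L$ are finite and positive; let $\rho:=v/(u+v)$. If $x_j>0$, then $L_j\le L$ on $[0,\infty)$, $L_j\ge L$ on $(-\infty,0]$, and $L=0$ on $(-\infty,-1/x_j]$. Hence $u_j\le u$ and $v_j\ge v$, so that $\rho_j\ge\rho$. Similarly, $\rho_j\le\rho$ if $x_j<0$. Therefore $g_x$ is nondecreasing on $[0,\rho)$ and nonincreasing on $[\rho,1]$, and so $g_x\ge0$.
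\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Each factor $1+\tau(sx_i)$ is continuous in $s$ and concave on the interval where it is positive. So $L$ and $L_j$ are log-concave. Together with $L_j(0)=1$, this gives the first inequality in \eqref{eq:L1}.

If $t\le0\le s$, then the points $0$ and $t+s$ lie in $[t,s]$ and have the same sum as the endpoints. Hence $L_j(t)L_j(s)\le L_j(t+s)$. Integrating over $t\in[-r,0]$ yields $v_j(r)L_j(s)\le\int_{s-r}^sL_j$. This proves the second inequality in \eqref{eq:L1} and, with $r=s$, the first one in \eqref{eq:L2}. The other inequality in \eqref{eq:L2} follows on replacing $x$ by $-x$.

To prove \eqref{eq:L3}, assume by symmetry that $\sum_{i\ne j}x_i\le0$, and let $c_1:=1-\ln2$. For all real $y$,
\[
1+\tau(y)\le\exp\{y-c_1\min(y^2,|y|)\}.
\]
This is clear for $|y|\ge1$. For $|y|<1$ it holds because $(y-\ln(1+y))/y^2$ decreases to $c_1$ as $y\uparrow1$. Also, $\sum_i\min(y_i^2,|y_i|)\ge\min(\|y\|^2,\|y\|)$ for the Euclidean norm, since $\min(y_i^2,|y_i|)\ge y_i^2/\max(1,\|y\|)$. So, for $t>0$,
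\[
L_j(t)\le\exp\{-c_1\min(t^2V_j^2,tV_j)\},
\]
whence $V_ju_j(s)\le1+e^{-c_1}/c_1<4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
In this proof, $u,v,\rho$ denote the functions \eqref{eq:uv} evaluated at $s$. They are continuously differentiable, with $u'=L_j(s)$, $v'=L_j(-s)$, and $(u+v)\rho'=(1-\rho)v'-\rho u'$. Differentiating \eqref{eq:h}, one finds
\[
h_j'(s)=L_j(s)\int_0^\rho\big(f(t)-f(\rho)\big)\,\d t+L_j(-s)\int_\rho^1\big(f(\rho)-f(t)\big)\,\d t.
\]
This is nonnegative if $f$ is nonincreasing. In general, let
\[
H:=\max\big(\rho L_j(s),(1-\rho)L_j(-s)\big).
\]
The first summand lies in $[-Hf(\rho),H(1-f(\rho))]$ and the second in $[-H(1-f(\rho)),Hf(\rho)]$. So $|h_j'(s)|\le H$. By \eqref{eq:L2}, $\rho\le1/(1+L_j(s))$ and $1-\rho\le1/(1+L_j(-s))$. Now \eqref{eq:h'} follows.

Both terms in \eqref{eq:h} lie in $[0,uv/(u+v)]$, so that $|h_j(s)|\le\min(u,v)$. In particular, $h_j(0+)=0$, which gives the first relation in \eqref{eq:xi-int}. Finally, let $j\in J$. Then $|x_jh_j(1/|x_j|)|\le1$ by \eqref{eq:h'}, and $V_j|h_j(1/|x_j|)|\le4$ by \eqref{eq:L3}. Squaring and adding gives $V^2h_j(1/|x_j|)^2\le17$. Thus $\xi_j^2\le17x_j^2/V^2$.
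\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recip}]
One has $\De(a)=G(a)-G(-a)$. By monotonicity and right-continuity of $a\mapsto G(\pm a)$, the inequality $\pm x_\pm(y)\le a$ is equivalent to $y\le G(\pm a)$. This gives the last statement. It also shows that $|\De(a)|$ is the Lebesgue measure of the set of those $y\in(0,m)$ for which exactly one of $x_+(y)$ and $-x_-(y)$ exceeds $a$. It remains to use Fubini's theorem.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:close}]
By scale invariance, assume that $V=1$. Then $1/|x_j|\ge1/M\ge1$ for $j\in J$. Since $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$, one has $\ln L_j(\frac12)\ge S/2-3/4$. So, by \eqref{eq:L1},
\begin{equation}\label{eq:rho-exp}
\rho_j\le3e^{-S/2}\qquad\text{for }j\in J.
\end{equation}
This proves the last inequality of the theorem, which is trivial for $S\le0$.

For the other two, we may assume that $M$ is less than a small absolute constant. We claim that
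\begin{equation}\label{eq:rho-close}
|\rho_j-\Phi(-S)|\le CM\qquad\text{for }j\in J.
\end{equation}
Replacing $x$ by $-x$ replaces $\rho_j$ by $1-\rho_j$, so assume that $S\ge0$. If $S>2\ln(1/M)$, then $\Phi(-S)\le M$, and \eqref{eq:rho-close} follows from \eqref{eq:rho-exp}.

Let now $0\le S\le2\ln(1/M)$. Put $t_0:=M^{-1/4}\le1/|x_j|$ and
\[
L^\circ(t):=e^{tS-t^2/2}=\varphi(t-S)/\varphi(S).
\]
For $|y|\le\frac12$ one has $|\ln(1+y)-y+y^2/2|\le|y|^3$ and $|\ln(1+y)|\le2|y|$. Hence, for $|t|\le t_0$,
\[
|\ln L_j(t)-\ln L^\circ(t)|\le M(|t|^3+2|t|)\le1,
\]
and so $|L_j(t)-L^\circ(t)|\le2M(|t|^3+2|t|)L^\circ(t)$. Since $S\le8\ln t_0$ and $t_0$ is large, both $L_j(\pm t_0)$ and $L^\circ(\pm t_0)$ are at most $e^{-t_0^2/4}$. By log-concavity, $L_j(t)$ and $L^\circ(t)$ are at most $e^{-t_0|t|/4}$ for $|t|\ge t_0$. Their integrals over that set are therefore at most $M$.

Let $u^\circ:=\int_0^\infty L^\circ=\Phi(S)/\varphi(S)$ and $v^\circ:=\int_{-\infty}^0L^\circ=\Phi(-S)/\varphi(S)$. Since $L^\circ(t)\le e^{-t^2/2}$ for $t\le0$, we obtain
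\[
|v_j-v^\circ|\le CM,\qquad|u_j-u^\circ|\le CM(1+S)^3/\varphi(S).
\]
As $M(1+S)^3$ is small, it follows that $u_j+v_j\ge1/(2\varphi(S))$. Consequently,
\begin{align*}
|\rho_j-\Phi(-S)|&=\frac{|(v_j-v^\circ)\Phi(S)-(u_j-u^\circ)\Phi(-S)|}{u_j+v_j}\\
&\le CM\big(\varphi(S)+(1+S)^3\Phi(-S)\big)\le CM,
\end{align*}
which proves \eqref{eq:rho-close}.

If the $x_i$'s take both signs, then $\hP$ and $\bP$ lie in $[\min_J\rho_j,\max_J\rho_j]$, and we are done. If all $x_i\ge0$, then $1=\sum x_i^2\le MS$, so that $\Phi(-S)\le CM$ and $0\le\hP\le\bP=\max_J\rho_j\le CM$. If all $x_i\le0$, then similarly $\Phi(S)\le CM$ and $1-CM\le\min_J\rho_j\le\hP\le\bP=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:any}]
By \eqref{eq:xi}, $\E\xi=\E f(\hP)-\E f(U)$. So $D$ is the supremum of $|\E\xi|$ over all continuous $f\colon[0,1]\to[0,1]$. Let $\chi_j$ be any bounded Borel function of $(X_i)_{i\ne j}$. Since $|h_j'|\le1$ and $\int_0^\infty|X_j|\ii{s|X_j|\le1}\,\d s\le1$, we may use Fubini's theorem in \eqref{eq:xi-int} and condition on $(X_i)_{i\ne j}$. This gives
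\begin{equation}\label{eq:identity}
\E\chi_j\xi_j=\E\int_0^\infty\De_j(1/s)\,\chi_j\,h_j'(s)\,\d s.
\end{equation}
Taking $\chi_j=1$, summing over $j$ and using \eqref{eq:h'}, one obtains \eqref{eq:any}. Under orthant symmetry, the conditional law of $X_j$ is symmetric, so that $\De_j=0$. If all $\De_j\le0$, then \eqref{eq:identity} and Proposition~\ref{prop:h} give $\E f(\hP)\le\E f(U)$ for all continuous nonincreasing $f\colon[0,1]\to[0,1]$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $s\ge0$, let
\[
q(s):=\sum_i\E\tau(sX_i)^2,\qquad A(s):=\int_0^s\sum_j|\De_j(1/t)|\,\d t.
\]
These functions are finite, continuous and nondecreasing, and they vanish at $0$. Also, $q(s)=Q(1/s)$ for $s>0$. With $\la:=1/b$, the inequality to be proved is
\begin{equation}\label{eq:goal}
D\le C\int_0^\la e^{-cq(s)}\,\d A(s)+Ce^{-cq(\la)}.
\end{equation}
In Steps 1--4 we prove it under the additional condition
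\begin{equation}\label{eq:cond}
A(s)\le1+q(s)/12\qquad\text{for all }s\in[0,\la].
\end{equation}

\emph{Step 1: the products are small.} For $|y|\le1$,
\[
1+\frac y2-\sqrt{1+y}=\frac{y^2}{2(1+\sqrt{1+y})^2}\ge\frac{y^2}{12}.
\]
Since $\tau(sx)=\int_0^sx\ii{t|x|\le1}\,\d t$, one has $\sum_i|\E\tau(sX_i)|\le A(s)$. By independence, $\E\sqrt{L_j(\pm s)}$ and $\E\sqrt{L(\pm s)}$ are therefore at most $\exp\{A(s)/2-(q(s)-1)/12\}$. Let $\La(s):=\max(L(s),L(-s))$. Since $2e^{7/12}<4$, condition \eqref{eq:cond} yields
\begin{equation}\label{eq:hell}
\max\Big(\E\sqrt{\La_j(s)},\,\E\sqrt{\La(s)}\Big)\le4e^{-q(s)/24}\qquad\text{for }s\le\la.
\end{equation}

\emph{Step 2: localization.} From now on, $q,A,\La,\La_j$ without an argument denote the values at $\la$. Let $\tau_j:=\tau(\la X_j)$ and
\[
\chi:=\big(1-\min(1,\La)\big)^3,\qquad\chi_j:=\big(1-\min(1,\La_j)\big)^3.
\]
Fix $f$ as in \eqref{eq:h}, and write
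\begin{equation}\label{eq:split}
\xi=(1-\chi)\xi+\sum_j(\chi-\chi_j)\xi_j+\sum_j\chi_j\xi_j.
\end{equation}
Since $|\xi|\le1$ and $1-\chi\le3\sqrt\La$, inequality \eqref{eq:hell} gives
\begin{equation}\label{eq:T1}
\E|(1-\chi)\xi|\le12e^{-q/24}.
\end{equation}

\emph{Step 3: the second term in \eqref{eq:split}.} One has $L(\pm\la)=(1\pm\tau_j)L_j(\pm\la)$, and so $(1-|\tau_j|)\La_j\le\La\le(1+|\tau_j|)\La_j$. The same inequalities then hold with $\min(1,\La_j)$ and $\min(1,\La)$ in place of $\La_j$ and $\La$. Hence
\[
|\chi-\chi_j|\le3|\tau_j|\min(1,\La_j).
\]
Now use the Cauchy--Schwarz inequality with \eqref{eq:xi-int}, and then Jensen's inequality, the independence of $\tau_j$ and $\La_j$, and \eqref{eq:hell}:
\begin{equation}\label{eq:T2}
\E\sum_j|\chi-\chi_j|\,|\xi_j|\le3\sqrt{17}\,\Big(\sum_j\E\tau_j^2\,\E\sqrt{\La_j}\Big)^{1/2}\le25\sqrt q\,e^{-q/48}.
\end{equation}

\emph{Step 4: the third term in \eqref{eq:split}.} By \eqref{eq:identity},
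\begin{equation}\label{eq:T3}
\Big|\sum_j\E\chi_j\xi_j\Big|\le\int_0^\infty\sum_j|\De_j(1/s)|\,\E\chi_j|h_j'(s)|\,\d s.
\end{equation}
By \eqref{eq:h'}, $|h_j'(s)|\le\frac12\sqrt{\La_j(s)}$. In view of \eqref{eq:hell}, the integral over $s\le\la$ is at most $2\int_0^\la e^{-q(s)/24}\,\d A(s)$.

Let now $s=k\la$ with $k\ge1$. By \eqref{eq:h'} and \eqref{eq:L1}, $|h_j'(s)|\le\La_j^k$. For $y\in[0,1]$,
\[
(1-y)^3y^k\le\sqrt y\,(1-y)^3e^{-k(1-y)/2}\le11k^{-3}\sqrt y.
\]
Since $\chi_j=0$ when $\La_j\ge1$, it follows from \eqref{eq:hell} that
\begin{equation}\label{eq:far1}
\E\chi_j|h_j'(s)|\le44k^{-3}e^{-q/24}.
\end{equation}
Next, for $t\in[\la/2,\la]$,
\[
|\De_j(1/s)-\De_j(1/t)|\le\E|X_j|\ii{1/s<|X_j|\le2/\la}\le4s\la^{-2}\E\tau_j^2.
\]
Summing over $j$ and averaging over $t$, one obtains
\begin{equation}\label{eq:far2}
\sum_j|\De_j(1/s)|\le(2A+4kq)/\la.
\end{equation}
By \eqref{eq:far1} and \eqref{eq:far2}, the integral over $s>\la$ in \eqref{eq:T3} is at most
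\[
44e^{-q/24}\int_1^\infty(2A+4kq)k^{-3}\,\d k=44(A+4q)e^{-q/24}.
\]
Combine this with \eqref{eq:T1} and \eqref{eq:T2}, recall that $A\le1+q/12$, and take the supremum over $f$. This proves \eqref{eq:goal} under \eqref{eq:cond}.

\emph{Step 5: removing condition \eqref{eq:cond}.} Suppose that \eqref{eq:cond} fails. Then there is a smallest $\la_0\in(0,\la)$ with $A(\la_0)=1+q(\la_0)/12$. Condition \eqref{eq:cond}, and hence \eqref{eq:goal}, holds with $\la_0$ in place of $\la$. Since $A(\la_0)\ge1$ and $q$ is nondecreasing,
\[
e^{-cq(\la_0)}\le\int_0^{\la_0}e^{-cq(s)}\,\d A(s).
\]
Thus $D\le C\int_0^{\la_0}e^{-cq(s)}\,\d A(s)$, which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lyap}]
Assume that $B=1$ and $\ell_p<\infty$, and let $b:=(2\ell_p)^{1/(p-2)}$. For $a\ge b$ one has $\sum_i\E X_i^2\ii{|X_i|>a}\le\ell_pa^{2-p}\le\frac12$, so that $Q(a)\ge1/(2a^2)$. Since the means are zero, $\sum_j|\De_j(a)|\le\ell_pa^{1-p}$. Substitute $y=1/a$ in \eqref{eq:main}, and note that $1=2\ell_pb^{2-p}$. This gives
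\[
D\le C\ell_p\int_0^\infty y^{p-1}e^{-cy^2/2}\,\d y+2C\ell_p\sup_{y>0}y^{p-2}e^{-cy^2/2}.
\]
The integral and the supremum are each at most $(p/c)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Part (i) is immediate from \eqref{eq:main}. For (ii), fix a large $b$. The last term in \eqref{eq:main} is then exponentially small in $n$, and the first is at most
\[
CKn\int_0^\infty a^{-1-\gamma}\exp(-ckna^{-\beta})\,\d a=O(n^{1-\gamma/\beta}).
\]
For (iii), take $b:=n^{1/(\gamma+2)}$. Then $Q(b)\ge b^\gamma\E\min(1,X_1^2)$, and $\sup_{a\ge b}|\De(a)|=O(e^{-b^\gamma/(2K)})$. It remains to use \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
On $[-b,b]$ one has $|\de(x-\de)|\le2b|\de|\le\sigma^2$. So $\nu$ is a probability measure, and its mean is $\de-\de=0$. Let $Y_i:=-\de(X_i-\de)/\sigma^2$, so that $\E_{\mu'}Y_i=0$ and $\E_{\mu'}Y_i^2=\eta^2/n$. The density of $\nu^{\otimes n}$ with respect to $(\mu')^{\otimes n}$ is $\prod_i(1+Y_i)=:1+\sum_iY_i+R$. By orthogonality,
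\[
\E_{\mu'}R^2=(1+\eta^2/n)^n-1-\eta^2\le\eta^4.
\]
Since $|\E_{\mu'}\psi\sum_iY_i|=|\kappa|\eta$, it follows that $|\E_\nu\psi-\E_{\mu'}\psi|\ge|\kappa|\eta-\eta^2$. Finally, $|\E_\mu\psi-\E_{\mu'}\psi|\le n\vp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
(i) The upper bound is Corollary~\ref{cor:lyap}. For the lower bound, let $y:=2/\varphi(z_\al)$ and $\vp:=(K-1)y^{-p}n^{-p/2}$. Let $\mu'$ be the law on $\{-1,1\}$ with mean $\de:=\vp y\sqrt n/(1-\vp)$. Let $\mu_n$ be the mixture of $\mu'$ and the unit mass at $-y\sqrt n$, with weights $1-\vp$ and $\vp$. For large $n$, the law $\mu_n$ is in $\mathcal N$: it has mean zero, variance at least $1$, and $p$th absolute moment at most $K$.

Apply Theorem~\ref{th:lower} to $\mu_n$ with $b=1$. Here $\nu$ is the Rademacher law $\mu\in\mathcal N$, and $\eta\sim yn\vp\to0$. Since $\sqrt n\,\de\to0$, the total variation distance between $(\mu')^{\otimes n}$ and $\mu^{\otimes n}$ tends to $0$. So $\psi_n(X)-\ii{S\ge z_\al}\to0$ in probability under $\mu'$ as well. The normalized sum in \eqref{eq:lower} has variance $1$, is asymptotically normal, and differs from $S$ by a term tending to $0$ in probability. Hence
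\begin{equation}\label{eq:kappa}
\kappa\to\E Z\ii{Z\ge z_\al}=\varphi(z_\al).
\end{equation}
The right-hand side of the inequality in \eqref{eq:lower} is therefore $(1+o(1))n\vp$. So the error of $\psi_n$ is at least $(\frac12+o(1))n\vp$ at $\mu_n$ or at $\mu$.

(ii) Assume that $\mu$ has variance $1$. We use Karamata's theorem and Potter's bounds; see \cite[Section~1.5]{bgt}. By the former, as $a\to\infty$,
\[
\E_\mu|X_1|\ii{|X_1|>a}\sim\tfrac p{p-1}\,aT(a),\qquad
|\E_\mu X_1\ii{|X_1|\le a}|\sim|2\theta-1|\tfrac p{p-1}\,aT(a).
\]
Since $\nu\le3\mu$ for $\nu\in\mathcal N$, there is a $b$ such that $Q(a)\ge n/(4a^2)$ and $|\De_1(a)|\le7aT(a)$ for all $a\ge b$ and all $\nu\in\mathcal N$. By \eqref{eq:main} and Potter's bounds, uniformly over $\mathcal N$,
\[
D\le Cn\int_b^\infty T(a)\,e^{-cn/(4a^2)}\,\frac{\d a}a+Ce^{-cn/(4b^2)}=O\big(nT(\sqrt n)\big).
\]

For the lower bound, apply Theorem~\ref{th:lower} to $\mu$ with $b=y\sqrt n$, where $y:=2/(|2\theta-1|\varphi(z_\al))$. Then $n\vp\sim y^{-p}r_n\to0$, $\sigma\to1$, $b\de\to0$, and $\eta\sim|2\theta-1|\frac p{p-1}\,yn\vp$. The density of $\nu$ with respect to $\mu$ tends to $1$ uniformly on $[-b,b]$, so that $\nu\in\mathcal N$ for large $n$. Since $n\vp\to0$ and $\sqrt n\,\de\to0$, relation \eqref{eq:kappa} holds as before, now by Lindeberg's theorem. Hence the right-hand side of the inequality in \eqref{eq:lower} is at least $(1+o(1))n\vp$, and the result follows.
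\end{proof}

\end{document}
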